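# Minimal primes and minimal components of pairwise Markov ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swanson and Taylor described the minimal primes of the pairwise Markov ideal of a graph consisting of one clique and some isolated vertices. They asked whether its minimal components are always prime. We extend their description to all chordal graphs, and we answer their question affirmatively for all trivially perfect graphs. Both classes are the largest possible. We also determine the graphs whose pairwise Markov ideal, or whose global Markov ideal, is radical for all state spaces.

## 1. Introduction

Let $\Bbbk$ be a field and $G$ a simple graph on $V=[n]$. A *format* is a tuple $r=(r_1,\dots,r_n)$ of positive integers. Put $N=\prod_i[r_i]$ and $R=\Bbbk[x_a:a\in N]$. For $A\subseteq V$, let $s(A,a,b)$ be the point that agrees with $b$ on $A$ and with $a$ elsewhere, and put
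$$f_{A,a,b}=x_ax_b-x_{s(A,a,b)}x_{s(A,b,a)}.$$

Two points are *$i$-neighbours* if they differ exactly in coordinate $i$. Suppose $a,b$ differ in exactly two coordinates $i,j$, which are non-adjacent in $G$. Then $a,b,s(i,a,b),s(i,b,a)$ form a *square*, with *directions* $i,j$, *opposite corners* $a,b$, and *minor* $f_{i,a,b}$. The *pairwise Markov ideal* $I_G$ is generated by the minors of all squares.

A *separation* is a partition $(A,K,B)$ of $V$, with empty parts allowed, such that no edge joins $A$ to $B$. The *global Markov ideal* $I_G^{\rm gl}\supseteq I_G$ is generated by the $f_{A,a,b}$ with $(A,K,B)$ a separation and $a_K=b_K$.

A *minimal component* is the primary component at a minimal prime. We call a prime *toric* if it is generated by variables and differences of two monomials.

### Previous results

- The ideal $I^{\langle t\rangle}$ of Swanson and Taylor [ST] is $I_{G_t}$, where $G_t$ has isolated vertices $1,\dots,t$ and a clique on the rest. They described its minimal primes by switchable sets. They proved that its minimal components are prime for $t\ge n-1$, and asked whether this holds for all $t$.
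- If $G$ has a clique on $n-1$ vertices, as $G_1$ does, then $I_G$ is a generalized binomial edge ideal. Rauh and Ay [RA] proved that these ideals are radical and found their minimal primes, extending [F, HHHKR, O].
- Ene, Herzog, Hibi and Qureshi [EHHQ] found the minimal primes of the binomial edge ideal of a pair of graphs. This covers $I_G$ when $G$ is a disjoint union of two cliques.
- For chordal $G$, the ideal $I_G^{\rm gl}$ is prime [D, GMS]. Kahle, Rauh and Sullivant [KRS] decomposed $I_G^{\rm gl}$, and proved it radical, for binary cycles and for $K_{2,n-2}$ with the first two vertices binary. They also showed that $I^{\rm gl}_{K_{3,3}}$ is not radical, and left open how abundant such examples are.

To my knowledge, the questions of [ST] and [KRS] have remained open.

### New results

Following [ST], call $S\subseteq N$ *switchable* if it contains every square of which it contains two opposite corners. For $L\subseteq V$, an *$L$-path* in $S$ is a sequence of points of $S$ in which consecutive points are $i$-neighbours for some $i\in L$. Write $a\sim_K b$ if a $(V\setminus K)$-path in $S$ joins $a$ to $b$, and let $[a]_K$ be the class of $a$. Define
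$$P_S=(x_a:a\notin S)+\big(f_{A,a,b}:(A,K,B)\text{ a separation},\ a\sim_Kb\big).$$

Take a variable $\theta_{K,Z}$ for each clique $K$, including $\emptyset$, and each $\sim_K$-class $Z$. Define $\varphi_S:R\to\Bbbk[\theta]$ by
$$\varphi_S(x_a)=\prod_{K\text{ clique}}\theta_{K,[a]_K}\quad(a\in S),\qquad \varphi_S(x_a)=0\quad(a\notin S).$$

For switchable $S,T$, write $S\preceq T$ if $S\subseteq T$ and the following holds. Whenever $(A,K,B)$ is a separation and $a,b\in S$ satisfy $a\sim_Kb$ in $T$, the points $a'=s(A,a,b)$ and $b'=s(A,b,a)$ lie in $S$, and
$$\{[a]_L,[b]_L\}=\{[a']_L,[b']_L\}\quad\text{in $S$, for every clique }L.$$

**Theorem A.** *Let $G$ be chordal, and let $S,T$ be switchable.*

1. *$P_S=\ker\varphi_S$, and $R/P_S$ is a normal Cohen–Macaulay domain.*
2. *$P_T\subseteq P_S$ if and only if $S\preceq T$. It suffices to test $n$ separations and $n$ cliques.*
3. *The minimal primes of $I_G$ are exactly the $P_S$ with $S$ maximal for $\preceq$.*

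A graph is *trivially perfect* if it has no induced four-vertex path $\mathsf P_4$ and no induced four-cycle $\mathsf C_4$. Such graphs are chordal, and they include every $G_t$.

Let $\nu(i)$ be the set of vertices other than $i$ that are not adjacent to $i$. A *layer* for $S$ is a subset of $N\setminus S$ of one of two kinds: a single point, or a $\nu(i)$-path component of $S$ with its constant $i$th coordinate changed to another value. There are at most $|N|(1+\sum r_i)$ layers.

**Theorem B.** *Let $G$ be trivially perfect and $S$ switchable. The following are equivalent.*

- (a) *$P_S$ is a minimal prime of $I_G$.*
- (b) *$I_GR_{P_S}=P_SR_{P_S}$.*
- (c) *There is no layer $C$ such that $S\cup C$ is switchable and $S\preceq S\cup C$.*

*In particular, all minimal components of $I_G$ are prime. This holds for $I^{\langle t\rangle}$ for every $t$.*

Maximality in [ST] is defined by comparing $P_S$ with $P_T$ for every switchable $T\supsetneq S$. Condition (c) replaces this by a test that is polynomial in $n$ and $|N|$.

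**Theorem C.** *Let $\Bbbk$ be algebraically closed. If $G$ satisfies the condition in a row below, the property holds for every format. Otherwise it fails whenever all $r_i$ are sufficiently large.*

| | Property of $I_G$ | Condition on $G$ |
|---|---|---|
| (1) | radical | has a clique on $n-1$ vertices |
| (2) | all minimal components are prime | trivially perfect |
| (3) | all minimal primes are toric | chordal |

**Theorem D.** *The ideal $I_G^{\rm gl}$ is radical for every format if and only if $G$ is chordal.*

*Suppose $G$ is not chordal and $\zeta\in\Bbbk$ is a root of unity. For all sufficiently large formats, every ideal $J$ with $I_G\subseteq J\subseteq I_G^{\rm gl}$ has a minimal prime $P$ containing a binomial $x^u-\zeta x^{u'}$ with $x^u,x^{u'}\notin P$.*

Embedded primes are not determined here. No proof relies on a computer calculation.

## 2. Switchable sets

In this section $G$ is arbitrary. The first lemma extends the path lemmas of [ST].

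**Lemma 2.1.** *Let $S$ be switchable, let $(A,K,B)$ be a separation, and let $a\sim_Kb$. Then $s(A,a,b)\in S$, and this point is joined in $S$ to $a$ by an $A$-path and to $b$ by a $B$-path. Moreover, $f_{A,a,b}=0$ in $(R/I_G)[x_c^{-1}:c\in S]$.*

*Consequently each $\sim_K$-class $Z$ is the product of its projections $Z_A$ and $Z_B$, with the $K$-coordinates fixed.*

*Proof.* Take an $(A\cup B)$-path $a=a^0,\dots,a^m=b$ in $S$. Let $a^{g,h}$ have the $A$-coordinates of $a^g$ and the other coordinates of $a^h$. We show $a^{g,h}\in S$ by induction on $|g-h|$. If $|g-h|\le1$, this point is $a^g$ or $a^h$.

Let $h-g\ge2$; the case $g-h\ge2$ is symmetric. If the step from $a^g$ to $a^{g+1}$ has its direction in $B$, then $a^{g,h}=a^{g+1,h}$. If the step from $a^{h-1}$ to $a^h$ has its direction in $A$, then $a^{g,h}=a^{g,h-1}$. Otherwise $a^{g+1,h}$ and $a^{g,h-1}$ are opposite corners of a square containing $a^{g,h}$. In each case $a^{g,h}\in S$.

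Now $s(A,a,b)=a^{m,0}$. The sequences $(a^{g,0})_g$ and $(a^{m,h})_h$ give the two paths, after deleting repetitions.

In the localization, the matrix $(x_{a^{g,h}})$ consists of units. Each $2\times2$ submatrix in consecutive rows and columns has a repeated row, has a repeated column, or comes from a square. So its determinant vanishes. Telescoping the ratios gives $x_{a^{0,0}}x_{a^{m,m}}=x_{a^{m,0}}x_{a^{0,m}}$. ∎

The *support* of a prime $P$ is $\{a:x_a\notin P\}$.

**Lemma 2.2.** *If a prime $P\supseteq I_G$ has support $S$, then $S$ is switchable and $P_S\subseteq P$. For every switchable $S$, we have $I_G\subseteq P_S\subseteq\ker\varphi_S$.*

*Proof.* If one monomial of a minor lies outside $P$, so does the other. Hence the support is switchable, and Lemma 2.1 gives $P_S\subseteq P$.

Now let $S$ be switchable. If a square is not contained in $S$, both monomials of its minor lie in $(x_a:a\notin S)$.

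If a square with directions $i,j$ is contained in $S$, its minor is a generator of $P_S$, for $A=\{i\}$ and $B=\{j\}$. Any clique $K$ omits one of the two directions, say $i$. The two sides in direction $i$ then match the corners of one diagonal with $\sim_K$-equivalent corners of the other. So $\varphi_S$ kills the minor.

Thus $I_G\subseteq P_S$, and $\ker\varphi_S$ is a prime containing $I_G$ with support $S$. The first assertion gives $P_S\subseteq\ker\varphi_S$. ∎

## 3. Proof of Theorem A

A chordal graph has a perfect elimination ordering [FG]. So we may number the vertices such that, for each $v$, the set $K_v$ of neighbours of $v$ larger than $v$ is a clique. Put $L_v=K_v\cup\{v\}$ and $D_v=\{v,\dots,n\}$, with $D_{n+1}=\emptyset$. Let $A_v$ be the component of $v$ in $G-K_v$, and let $B_v=V\setminus(A_v\cup K_v)$. Then $(A_v,K_v,B_v)$ is a separation, and
$$A_v\subseteq[v].\tag{3.1}$$
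Indeed, otherwise take a shortest path in $G-K_v$ from $v$ to a larger vertex. It has interior vertices, all smaller than $v$. The two path neighbours of the smallest one are adjacent, so the path can be shortened.

**The kernel.** We adapt the exchange argument used for decomposable models [D, GMS]. Let $P'\subseteq P_S$ be defined like $P_S$, but using only the $n$ separations above. The kernel of $\varphi_S$ is generated by the variables outside $S$ and by the differences
$$x_{a^1}\cdots x_{a^d}-x_{b^1}\cdots x_{b^d}\qquad(a^h,b^h\in S)$$
of monomials with equal images. We prove by descending induction on $v$ that the first monomial can be changed modulo $P'$ so that
$$a^h\sim_{D_v}b^h\quad\text{for all }h.\tag{3.2}$$
For $v=n+1$, the empty clique shows that reordering the factors suffices.

Assume (3.2) for $v+1$. Since $K_v\subseteq D_{v+1}$, we have $a^h\sim_{K_v}b^h$. The two monomials still have equal images, so the clique $L_v$ gives a permutation $\pi$ with $a^{\pi(h)}\sim_{L_v}b^h$. Hence $a^{\pi(h)}\sim_{K_v}a^h$. Put
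$$c^h=s(A_v,a^h,a^{\pi(h)}).$$
The permutation $\pi$ is a product of transpositions, each acting within one $\sim_{K_v}$-class. Exchanging the $A_v$-parts of two points of a class keeps them in that class, by Lemma 2.1. Therefore $\prod x_{c^h}\equiv\prod x_{a^h}\pmod{P'}$.

Let $Z$ be the $\sim_{K_v}$-class of $b^h$, which is the product of $Z_{A_v}$ and $Z_{B_v}$.

- A path witnessing $a^{\pi(h)}\sim_{L_v}b^h$ lies in $Z$. Its projection to $Z_{A_v}$ changes only coordinates in $A_v\setminus\{v\}\subseteq[v-1]$.
- A path witnessing $a^h\sim_{D_{v+1}}b^h$ lies in $Z$. Its projection to $Z_{B_v}$ changes only coordinates in $B_v\cap[v]\subseteq[v-1]$.

Following one projection and then the other joins $c^h$ to $b^h$ by a $[v-1]$-path in $Z$. This proves (3.2) for $v$.

For $v=1$, statement (3.2) says $a^h=b^h$. With Lemma 2.2, this gives $P'=P_S=\ker\varphi_S$.

**Normality.** Let $\Sigma$ be the semigroup generated by the exponent vectors of the $\varphi_S(x_a)$, $a\in S$. Let $\mu\in\mathbb Z\Sigma$ have nonnegative entries. We show that $\mu\in\Sigma$.

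View $\mu$ as a family of multisets $\mu_K$ of $\sim_K$-classes. For cliques $K\subseteq L$, the map $[a]_L\mapsto[a]_K$ carries $\mu_L$ to $\mu_K$, because this linear condition holds on $\Sigma$.

By descending induction on $v$, we find points $a^h\in S$ realizing $\mu_K$ for all cliques $K\subseteq D_v$. The case $v=n+1$ is trivial. Given such points for $v+1$, choose $b^h\sim_{K_v}a^h$ realizing $\mu_{L_v}$. By Lemma 2.1 and (3.1), the points $c^h=s(A_v,a^h,b^h)$ satisfy $c^h\sim_{D_{v+1}}a^h$ and $c^h\sim_{L_v}b^h$. Every clique in $D_v$ lies in $D_{v+1}$ or in $L_v$, so the $c^h$ work for $v$.

Thus $\mu\in\Sigma$, and $\Sigma$ is normal. Normal affine semigroup rings are Cohen–Macaulay [H]. This proves (1).

**Containment.** We have $P_T\subseteq P_S$ exactly when $\varphi_S$ kills the generators of $P_T$. For the variables, this means $S\subseteq T$. A binomial with neither monomial supported in $S$ is killed automatically. For the other binomials, vanishing under $\varphi_S$ is the condition defining $\preceq$. The $n$ separations above suffice, since they give generators of $P_T$. The cliques $L_v$ suffice, since every clique lies in one of them. This proves (2).

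Every prime over $I_G$ contains some $P_S$, and every $P_S$ is a prime over $I_G$. So (3) follows from (2). ∎

**Remark.** For $G_t$ we have $(A_v,K_v)=(\{v\},\emptyset)$ when $v\le t$, and $B_v=[t]$ when $v>t$. The generators of the second kind are telescoping sums of those of the first. So $P_S$ is the ideal $P_S^{\langle t\rangle}$ of [ST], and Theorem A contains their main theorem.

## 4. Proof of Theorem B

Clearly (b) implies (a), and (a) implies (c) by Theorem A. Assume that (b) fails. We construct a layer violating (c) by finding a tangent vector whose whole line lies in the variety.

We use the following property of trivially perfect graphs:
$$\text{if $i,i'$ are adjacent, then }\nu(i)\subseteq\nu(i')\text{ or }\nu(i')\subseteq\nu(i).\tag{4.1}$$
Indeed, if $j\in\nu(i')\setminus\nu(i)$ and $j'\in\nu(i)\setminus\nu(i')$, then $j,i,i',j'$ induce $\mathsf P_4$ or $\mathsf C_4$.

**Step 1: a tangent vector.** Let $\mathfrak m\ne0$ be the maximal ideal of $(R/I_G)_{P_S}$, and let $F$ be its residue field. Let $p_a\in F$ be the residue of $x_a$. Then $p$ is a zero of $I_G$ with support $S$.

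By Lemma 2.1, $\mathfrak m$ is generated by the $x_c$ with $c\notin S$. By Nakayama's lemma there is a nonzero $F$-linear map $\lambda:\mathfrak m/\mathfrak m^2\to F$. Put $\xi_c=\lambda(x_c)$ for $c\notin S$, and $\xi_a=0$ for $a\in S$. Then $\xi\ne0$, and every square with diagonals $\{a,b\}$ and $\{a',b'\}$ satisfies
$$p_a\xi_b+p_b\xi_a=p_{a'}\xi_{b'}+p_{b'}\xi_{a'}.\tag{4.2}$$
For squares contained in $S$, both sides vanish. For the others, apply $\lambda$ to the minor.

Call two points outside $S$ *linked* if they are adjacent corners of a square whose other two corners lie in $S$. Equation (4.2) has at most two nonzero terms. If it has two, they involve $\xi$ at linked points. So (4.2) remains true when we restrict $\xi$ to one link-connected component of its support. We may therefore assume that the support $C$ of $\xi$ is link-connected.

**Step 2: $C$ is a layer and $\xi$ is a zero of $I_G$.** Both claims are clear if $|C|=1$. Otherwise every point of $C$ has a neighbour in $S$. Among all pairs $(c,i)$ such that $c\in C$ has an $i$-neighbour in $S$, choose one with $|\nu(i)|$ maximal. Fix such a neighbour $\bar c$. For $y\in N$, write $\bar y=s(i,y,\bar c)$.

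Suppose that $y\in C$ and $\bar y\in S$. We make two observations.

*(i) Every link at $y$ has its direction $j$ in $\nu(i)$.* The square of the link has a second direction $i'$, with $j\in\nu(i')$, and $y$ has an $i'$-neighbour in $S$. If $i,i'$ were distinct and non-adjacent, this neighbour and $\bar y$ would be opposite corners of a square containing $y$. That would force $y\in S$. So $i,i'$ are equal or adjacent. By (4.1) and maximality, $\nu(i')\subseteq\nu(i)$.

*(ii) Let $z$ be any $j$-neighbour of $y$ with $j\in\nu(i)$. Then $z\in C$ if and only if $\bar z\in S$, and in that case $\xi_z/p_{\bar z}=\xi_y/p_{\bar y}$.* Indeed, $y,z,\bar y,\bar z$ form a square. Since $p_y=\xi_{\bar y}=0$, equation (4.2) reads $p_{\bar z}\xi_y=p_{\bar y}\xi_z$.

Let $Y$ be the $\nu(i)$-path component of $\bar c$ in $S$. Start at $c$ and apply (i) and (ii) along links. This shows that the $i$th coordinate is constant on $C$, that $y\mapsto\bar y$ maps $C$ into $Y$, and that $\xi_y/p_{\bar y}$ is constant on $C$. Applying (ii) along paths in $Y$ shows that the map is onto. Thus $C$ is a layer. After scaling, $\xi_y=p_{\bar y}$ for all $y\in C$.

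Suppose a square has two opposite corners in $C$. Both of its directions then lie in $\nu(i)$. Its image under $y\mapsto\bar y$ is a square with two opposite corners in $Y$, so the image lies in $S$, and hence in $Y$. The original square therefore lies in $C$. Its minor vanishes at $\xi$, because the minor of its image vanishes at $p$. For every other square, both monomials vanish at $\xi$.

**Step 3: the line.** Let $\tau$ be an indeterminate. Each minor is a quadratic form that vanishes at $p$ and at $\xi$. Its polarization vanishes at $(p,\xi)$ by (4.2). So it vanishes at $p+\tau\xi$.

The kernel $P$ of the map $R\to F[\tau]$, $x\mapsto p+\tau\xi$, is thus a prime containing $I_G$, with support $T=S\cup C$. Setting $\tau=0$ gives $P\subseteq P_S$. By Lemma 2.2, $T$ is switchable and $P_T\subseteq P\subseteq P_S$. Hence $S\preceq T$, and (c) fails. ∎

**Remark.** Put a graph $\Gamma_i$ on each $[r_i]$, and require neighbours and sides of squares in direction $i$ to follow edges of $\Gamma_i$. The proofs of Theorems A and B apply unchanged. For $G$ consisting of two isolated vertices, we conclude that the ideals $J_{\Gamma_1,\Gamma_2}$ of [EHHQ] have prime minimal components. These include the ideal of all adjacent $2$-minors of a generic matrix.

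## 5. Non-reduced components

Call a $\Bbbk$-point of an affine scheme *thick* if it lies on an irreducible component whose generic local ring is not reduced. If $V(I_G)$ has a thick point, then $I_G$ has a non-prime minimal component. A ring $\mathcal B[\epsilon]/(\epsilon^2)$ is non-reduced at every minimal prime, and we find thick points by exhibiting localizations of this form.

Call a point *full* if every state of every coordinate occurs in its support.

**Proposition 5.1.** *For the path $1-2-3-4$ and the format $(2,4,4,2)$, there is a full thick point.*

*Proof.* Form the $2\times2$ matrices $M_{bc}=(x_{abcd})_{a,d}$. The generators of the ideal are:

- the determinants $\det M_{bc}$;
- the determinants formed by the $d$th columns of $M_{bc}$ and $M_{bc'}$;
- the determinants formed by the $a$th rows of $M_{bc}$ and $M_{b'c}$.

In terms of matrix units, let $p$ be the point
$$M_{12}=E_{11}+E_{21},\quad M_{21}=E_{11}+E_{12},\quad M_{13}=M_{34}=E_{12},\quad M_{31}=M_{43}=E_{21},$$
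with all other matrices zero. Matrices with the same $b$ occupy different columns, and matrices with the same $c$ occupy different rows. So $p$ is a zero of the ideal, and it is full.

Omit the variables of $M_{11}$ and all generators involving them. Let $\mathcal B$ be the local ring at $p$ of the resulting quotient. Write $M_{13}=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}$, and let $(\gamma',\delta')$ be the second row of $M_{43}$. In $\mathcal B$ we have $\beta\gamma=\alpha\delta$ and $\gamma'\delta=\gamma\delta'$. Hence $(\beta\gamma'-\alpha\delta')\delta=0$. The first factor is a unit, so $\delta=0$. Symmetrically, using $M_{34}$, the $(2,2)$ entry of $M_{31}$ is zero in $\mathcal B$.

If a vector $u$ has a unit entry, then $\det(u,u')=0$ says exactly that $u'$ is a multiple of $u$. So over $\mathcal B$, all the row and column conditions on $M_{11}$ reduce to the following four. Its first and second columns are multiples of the corresponding columns of $M_{12}$ and $M_{13}$, respectively. Its first and second rows are multiples of the corresponding rows of $M_{21}$ and $M_{31}$, respectively. Equivalently,
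$$M_{11}=\epsilon\begin{pmatrix}1&\mu\\ \mu'&0\end{pmatrix},\qquad\epsilon=x_{1111},$$
for certain units $\mu,\mu'\in\mathcal B$. The only remaining generator is $\det M_{11}=-\mu\mu'\epsilon^2$. The local ring at $p$ is therefore $\mathcal B[\epsilon]/(\epsilon^2)$. ∎

**Proposition 5.2.** *For the four-cycle with non-edges $12$ and $34$ and the format $(3,3,6,14)$, there is a full thick point.*

*Proof.* Write the variables as $x_{\alpha kl}$, where $\alpha\in[3]^2$ is a *cell*. A *position* $Q=ii'|jj'$ is a set of cells $\{i,i'\}\times\{j,j'\}$ with $i<i'$ and $j<j'$. There are nine positions. For a $3\times3$ matrix $X$, put
$$\delta_QX=(X_{ij}X_{i'j'},\,X_{ij'}X_{i'j}).$$
Define the pairing $\langle(y,z),(y',z')\rangle=yy'-zz'$. Take generic $3\times3$ matrices $U^1,\dots,U^6,W^1,\dots,W^{14}$, and set
$$\mathcal A=\Bbbk[U,W]\big/\big(\langle\delta_QU^k,\delta_QW^l\rangle:\text{all }Q,k,l\big).$$

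The substitution $x_{\alpha kl}=U^k_\alpha W^l_\alpha$ solves the equations in directions $3,4$. It turns the equations in directions $1,2$ into those of $\mathcal A$. A matrix with vanishing $2$-minors and a unit entry is a column times a row, uniquely up to a unit. So after inverting one $x_{\alpha kl}$ for each $\alpha$, the ring $\mathcal A$ becomes a Laurent polynomial ring in nine variables over the corresponding localization of $R/I_G$.

It therefore suffices to find a thick point of $\operatorname{Spec}\mathcal A$ at which every matrix is nonzero, and every cell lies in the support of some $U^k$ and of some $W^l$.

Put $Q_0=12|12$, $Q_1=12|13$, $Q_2=23|12$ and $Q_3=12|23$. Take the following $0/1$ matrices.

- The $U^k$ are the indicators of $Q_1,Q_2,Q_3$, of the two diagonals of $Q_0$, and of the cell $33$.
- $W^1$ is the indicator of $\{13,23,31,32\}$.
- The other $W^l$ are the indicators of $Q_1,Q_2,Q_3$ and of the ten diagonals of the five remaining positions.

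At $Q_0$, every $\delta_QW^l$ vanishes. At $Q_1,Q_2,Q_3$, all the vectors are $(0,0)$ or $(1,1)$. At the remaining positions, every $\delta_QU^k$ vanishes. So this is a point of $\operatorname{Spec}\mathcal A$, and it has the required supports.

Let $\mathcal B$ be the local ring at this point after omitting $W^1$ and its equations. Over $\mathcal B$ the following hold.

- For each of the five remaining positions, two vectors $\delta_QW^l$ form a basis of $\mathcal B^2$. Hence all $\delta_QU^k$ are zero.
- For $Q_1,Q_2,Q_3$, all $\delta_QU^k$ are orthogonal to a vector with unit entries. Hence they are all multiples of one of them, which has unit entries.
- For $Q_0$, two vectors $\delta_QU^k$ form a basis of $\mathcal B^2$.

The equations on $W^1=(w_{ij})$ are therefore exactly $w_{11}w_{22}=w_{12}w_{21}=0$ and
$$w_{11}w_{23}=\mu_1w_{13}w_{21},\qquad w_{21}w_{32}=\mu_2w_{22}w_{31},\qquad w_{12}w_{23}=\mu_3w_{13}w_{22},$$
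with units $\mu_h\in\mathcal B$. Invert $w_{13},w_{23},w_{31},w_{32}$. The displayed equations express $w_{21},w_{22},w_{12}$ as unit multiples of $\epsilon=w_{11}$. The resulting ring is
$$\mathcal B[w_{13}^{\pm1},w_{23}^{\pm1},w_{31}^{\pm1},w_{32}^{\pm1},w_{33}][\epsilon]/(\epsilon^2),$$
so the point is thick. ∎

To transfer these examples to larger graphs and formats, we isolate them using an error-correcting code. Orthogonal Latin squares play a related role in [KRS].

**Proposition 5.3.** *If $G$ is not trivially perfect, then $V(I_G)$ has a thick point for all sufficiently large formats.*

*Proof.* Let $G'$ be an induced $\mathsf P_4$ or $\mathsf C_4$. Its vertex set is the union of two disjoint non-edges $e,e'$. Let $p'$ be a full thick point for $G'$, of format $r'$. Put $r_i'=1$ for $i$ outside $G'$.

Choose a prime $\ell\ge n$, and let
$$\mathcal C=\Big\{y\in\mathbb F_\ell^n:\sum y_i=\sum i\,y_i=0\Big\}.$$
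Given a word and two coordinates, exactly one codeword agrees with the word outside those coordinates. In particular, distinct codewords differ in at least three places.

Assume $r_i\ge r_i'+\ell-1$ for all $i$. Choose surjections $\sigma_i:[r_i]\to\mathbb F_\ell$ with $\sigma_i^{-1}(0)=[r_i']$. Call the fibres of $\sigma:N\to\mathbb F_\ell^n$ *blocks*. Let $p$ equal $p'$ on the block of $0$, equal $1$ on the blocks of the other codewords, and vanish elsewhere. Let $\mathfrak a$ be generated by the variables in non-code blocks.

If two opposite corners of a square lie in code blocks, then they lie in the same block, and so does the square. Thus $R/(I_G+\mathfrak a)$ is the tensor product over $\Bbbk$ of the pairwise Markov rings of the code blocks, and $p$ is a point of it.

This point is thick in $V(I_G+\mathfrak a)$. Indeed, its local ring is faithfully flat over that of $p'$. So above a non-reduced minimal prime of the latter there is a minimal prime, and the induced map of localizations is injective.

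It remains to show that $\mathfrak a\mathcal O=0$, where $\mathcal O$ is the local ring of $R/I_G$ at $p$. By Nakayama's lemma, it suffices to show $x_c\in\mathfrak a^2\mathcal O$ whenever $y=\sigma(c)\notin\mathcal C$.

Let $z,z'$ be the codewords agreeing with $y$ outside $e$ and outside $e'$, respectively. They are distinct, so they differ in at least three places. By symmetry, we may assume that $z$ differs from $y$ in both coordinates of $e$.

Suppose some $b\in\operatorname{supp}p$ in the block of $z$ agrees with $c$ outside $e$. Then $b,c$ are opposite corners of a square whose other corners lie in non-code blocks. So $x_c\in\mathfrak a^2\mathcal O$. Such a $b$ exists if $z\ne0$. If $z=0$, then $z'\neq0$, and the same argument applies to $e'$ unless $z'$ differs from $y$ in only one coordinate.

In the remaining case, $z=0$, $e'=\{i,j\}$, and $z'$ differs from $y$ only at $i$. Since $p'$ is full, there is $b\in\operatorname{supp}p'$ with $b_i=c_i$. The point $c'=s(j,c,b)$ lies in the block of $y$ and agrees with $b$ outside $e$. So $x_{c'}\in\mathfrak a^2\mathcal O$. If $c'\ne c$, then $c,c'$ are adjacent corners of a square whose other corners lie in the block of $z'$. Hence $x_c$ is a unit multiple of $x_{c'}$ in $\mathcal O$. ∎

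Theorem B and Proposition 5.3 prove Theorem C(2).

## 6. Roots of unity

Let $\zeta\in\Bbbk$ have order $m\ge2$; the case $\zeta=1$ of Theorem D is trivial. A *certificate* for $G$ consists of a format, a zero $p\in\Bbbk^N$ of $I_G^{\rm gl}$ with support $S$, and a Laurent monomial $\chi$ in the $x_a$, $a\in S$, such that:

- $\chi(p)=\zeta$;
- $\chi(q)^m=1$ for every field $F$ and every $q:S\to F^\times$ annihilating the minors of the squares contained in $S$.

**Lemma 6.1.** *The four-cycle has a certificate.*

*Proof.* The construction encodes part of the addition table of $\mathbb Z/m$. Let the non-edges be $12$ and $34$. Give vertex $1$ the states $\{0,1,2\}$, vertex $2$ the states $\mathbb Z/m\times\{0,1\}$, and vertex $4$ the states $\{0,1\}$. A *cell* is a pair of states of vertices $1$ and $2$. The states of vertex $3$ are the following rectangles of cells, for $j\in\mathbb Z/m$ and $e\in\{0,1\}$:
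$$\{0,1\}\times\{(j,0),(j,1)\},\qquad\{0,2\}\times\{(j,1),(j+1,0)\},\qquad\{1,2\}\times(\mathbb Z/m\times\{e\}).$$
Define a function $g$ on cells by
$$g(0,(j,e))=1,\qquad g(1,(j,e))=\zeta^j,\qquad g(2,(j,e))=\zeta^{j+e}.$$
It has rank one on each rectangle. Set $p(\alpha,Q,l)=g(\alpha)^l$ if $\alpha\in Q$, and $0$ otherwise. Then $p$ is a zero of $I_{\mathsf C_4}=I^{\rm gl}_{\mathsf C_4}$.

For $q$ as in the definition, $h(\alpha)=q(\alpha,Q,1)/q(\alpha,Q,0)$ is independent of the rectangle $Q\ni\alpha$. Also $h$ has rank one on each rectangle. Hence
$$\phi_j=\frac{h(1,(j,e))}{h(0,(j,e))}\qquad\text{and}\qquad\psi_e=\frac{h(2,(j,e))}{h(1,(j,e))}$$
depend only on $j$ and only on $e$, respectively, and $\phi_j\psi_1=\phi_{j+1}\psi_0$. Multiplying over $j$ gives $(\psi_1/\psi_0)^m=1$. Take for $\chi$ a Laurent monomial expressing $\psi_1/\psi_0$. Its value at $p$ is $\zeta$. ∎

**Lemma 6.2.** *If $G$ has a certificate, so does the graph $\tilde G$ obtained by subdividing an edge $uu'$ with a new vertex $w$.*

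*Proof.* Give $w$ the states $[r_u]\sqcup[r_{u'}]$. For $a\in N$, put $a^0=(a,a_u)$ and $a^1=(a,a_{u'})$, using the first and second parts of this disjoint union. Set $\tilde p(a^0)=\tilde p(a^1)=p(a)$, and let $\tilde p$ vanish elsewhere.

Let $(A,K,B)$ be a separation of $\tilde G$, and fix the $K$-coordinates. We must show that the resulting matrix of $\tilde p$, with rows indexed by the $A$-coordinates and columns by the $B$-coordinates, has rank at most one.

- Suppose $w\notin K$, say $w\in A$. Then $u,u'\notin B$. Each row is zero or a row of the matrix of $p$ for the separation $(A\setminus w,K,B)$ of $G$.
- Suppose $w\in K$. Its state prescribes $a_u$ or $a_{u'}$, say $a_u$. The matrix is then zero or, up to zero rows and columns, a matrix of $p$ for the separation $(A\setminus u,(K\setminus w)\cup\{u\},B\setminus u)$ of $G$.

So $\tilde p$ is a zero of $I^{\rm gl}_{\tilde G}$.

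Let $\tilde q:\operatorname{supp}\tilde p\to F^\times$ satisfy the square relations, and put $q_e(a)=\tilde q(a^e)$. Then $q_0$ satisfies the relation of every square in $S$ not having direction $u$. Likewise $q_1$ does so for every square not having direction $u'$. The squares with directions $w,j$ show that $q_0/q_1$ takes equal values at $j$-neighbours in $S$, for $j\notin\{u,u'\}$.

A square of $G$ with directions $u,j$ has $j\notin\{u,u'\}$. If it lies in $S$, both $q_1$ and $q_0/q_1$ satisfy its relation, and hence so does $q_0$. Thus $\tilde\chi(\tilde q)=\chi(q_0)$ completes a certificate. ∎

Now let $G$ be non-chordal. It has an induced cycle of length at least four, which has a certificate by the two lemmas. Give the other vertices one state each, and then extend $p$ by zero. This produces a certificate for $G$ in every sufficiently large format.

Let $I_G\subseteq J\subseteq I_G^{\rm gl}$, and let $P$ be a minimal prime of $J$ vanishing at $p$. Then $x_a\notin P$ for all $a\in S$. So $\chi^m=1$ in the fraction field of $R/P$, and there $\chi$ equals a power $\zeta'$ of $\zeta$. Writing $\chi=x^u/x^{u'}$, we get $x^u-\zeta'x^{u'}\in P$. Evaluating at $p$ gives $\zeta'=\zeta$. This proves the second assertion of Theorem D.

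A toric prime vanishes at the indicator vector of its support, because in each generating difference either both monomials or neither lie in the prime. The binomial $x^u-\zeta x^{u'}$ takes the value $1-\zeta\neq0$ at the indicator of the support of $P$. So $P$ is not toric. Together with Theorem A, this proves Theorem C(3).

## 7. Radicality

We use a standard retraction argument. Let $\Delta\subseteq N$ and $R_\Delta=\Bbbk[x_a:a\in\Delta]$. Suppose each binomial generator of an ideal $J$ has both or neither of its monomials in $R_\Delta$. Setting the other variables to zero shows that $J\cap R_\Delta$ is generated by the generators lying in $R_\Delta$. If $J$ is radical, so is this contraction.

Take $\Delta$ to be a product of subsets of the $[r_i]$. We find that, for both $I_G$ and $I_G^{\rm gl}$, non-radicality for an induced subgraph in one format implies non-radicality for $G$ in all sufficiently large formats.

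**Proof of the first assertion of Theorem D.** If $G$ is chordal, then $I_G^{\rm gl}=P_N$ is prime. For the converse, it suffices to treat a cycle of length $n\ge4$.

Let $\Pi$ consist of $n-3$ consecutive vertices. Contracting $\Pi$ gives $\mathsf C_4$. Use the format of Proposition 5.2, giving each vertex of $\Pi$ the states of the contracted vertex. Let $\Delta$ be the set of points that are constant on $\Pi$.

Consider a generator $f_{A,a,b}$ of $I_G^{\rm gl}$ with $a,b\in\Delta$. If $a_\Pi=b_\Pi$, we may move $\Pi$ into $K$ without changing the generator. Otherwise $\Pi$ misses $K$, and being connected it lies in $A$ or in $B$. In both cases the generator lies in $R_\Delta$ and is a generator of $I^{\rm gl}_{\mathsf C_4}$. All generators of $I^{\rm gl}_{\mathsf C_4}$ arise in this way. Hence $I_G^{\rm gl}\cap R_\Delta=I^{\rm gl}_{\mathsf C_4}=I_{\mathsf C_4}$, which is not radical by Proposition 5.2. ∎

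**Proof of Theorem C(1).** Suppose $V\setminus\{1\}$ is a clique. Arrange the variables in a matrix whose rows are indexed by $[r_1]$. Then $I_G$ is generated by all $2$-minors in certain pairs of columns. Every such ideal is radical [RA].

Suppose instead that $G$ has no clique on $n-1$ vertices. Then no vertex meets all edges of the complement of $G$. So the complement contains a triangle or two disjoint edges. In a triangle-free graph, two disjoint edges induce $2K_2$, $\mathsf P_4$ or $\mathsf C_4$. Thus $G$ has an induced $\mathsf C_4$, $\mathsf P_4$ or $2K_2$, or three pairwise non-adjacent vertices. Section 5 handles the first two cases.

For $2K_2$ with binary states, the ideal is $J_{\Gamma,\Gamma}$ with $\Gamma$ a four-cycle. For connected graphs, $J_{\Gamma_1,\Gamma_2}$ is radical only if one of the graphs is complete [EHHQ, Theorem 1.2].

For three isolated vertices, the format $(2,2,4)$ is a non-radical example due to Kahle, reported in [ST] as a computation. Here is a direct proof. Let
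$$g=x_{113}x_{124}\,(x_{111}x_{222}-x_{121}x_{212}).$$
Every point of $N$ differs from $113$ or from $124$ in at most two coordinates, and these two points are opposite corners of a square. So a switchable set $S$ containing both is a single $\sim_\emptyset$-class. The last factor of $g$ then lies in $P_S$: either it is a generator up to sign, or both of its monomials lie in $P_S$. Hence $g\in P_S$ for every switchable $S$, and $g\in\sqrt{I_G}$ by Lemma 2.2.

A difference of two monomials lies in $I_G$ only if one can be turned into the other by repeatedly replacing one diagonal of a square by the other. If the factors of a monomial have distinct third coordinates, such a move merely exchanges two third coordinates. It therefore preserves the multiset of pairs formed by the first two coordinates. These multisets differ for the two monomials of $g$. So $g\notin I_G$. ∎
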